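\documentclass[oneside, a4paper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Pk}{\mathsf{P}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
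\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\large\textbf{A CRITERION FOR THE UNIVERSALITY OF THE COKERNELS\\ OF RANDOM HERMITIAN MATRICES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
In this paper, we determine when the cokernel of a random Hermitian matrix $X_n$ with independent entries, over the ring of integers of a quadratic extension of $\Q_p$, has the limiting distribution found by Lee. We assume only that each off-diagonal entry lies in any given residue class with probability at most $1-\alpha_n$, where $n\alpha_n-\log n\to\infty$; this range is optimal. Then universality holds if and only if the rank of the imaginary part of $X_n$ modulo $p$ tends to infinity under every rescaling of the rows and columns and, for ramified extensions of $\Q_2$, some diagonal entry is odd with probability tending to one. In that case the Hermitian pairing on the cokernel is universal too. We deduce a classification of the universal i.i.d.\ models, and we show that the sparsity threshold in Lee's model is $\frac{\log n}{2n}$ for the unramified extension and $\frac{\log n}{n}$ for the ramified ones. We also prove universality over every finite ring with an involution.
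\end{abstract}

\section{Introduction}

\subsection{Universality for the cokernels of random $p$-adic matrices}

Let $p$ be a prime. Cohen and Lenstra \cite{CL84} proposed a distribution on finite abelian $p$-groups as a model for class groups. Friedman and Washington \cite{FW89} showed that it is the limit law of the cokernel of a Haar random matrix in $\M_n(\Z_p)$. The corresponding laws for symmetric and alternating matrices were found in \cite{CKLPW15} and \cite{BKLPR15}. All three laws persist for matrices which are far from Haar random.

\begin{definition}
A random element of $\Z_p$ or $\F_p$ is \textit{$\varepsilon$-balanced} if no residue class modulo $p$ has probability greater than $1-\varepsilon$.
\end{definition}

For a constant $\varepsilon$, universality for matrices with $\varepsilon$-balanced entries is due to Wood \cite{Woo17, Woo19} and Nguyen--Wood \cite{NW25}. Jung, Lee and Yu extended it to sparse matrices.

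\begin{theorem}\label{thmJLY}
(\cite[Theorem 1.5]{JLY26}) Let $c>1$ and $\varepsilon_n=\frac{c\log n}{n}$. Let $A_n$ be a random general, symmetric or alternating $n\times n$ matrix over $\Z_p$ whose entries are independent and $\varepsilon_n$-balanced, as far as the symmetry permits. Then $\cok(A_n)$ has the same limiting distribution as for Haar random matrices of the same type (along even $n$ and along odd $n$ in the alternating case).
\end{theorem}

For matrices without symmetry over a finite field, Shen \cite{She26b} reached the range $n\varepsilon_n-\log n\to\infty$. For symmetric matrices and constant $\varepsilon$, Hodges \cite{Hod24} included the pairing on the cokernel, and Shen \cite{She26a} gave rates of convergence.

One can also vary the algebraic conditions on the entries. Over rings larger than $\Z_p$, it is not enough to avoid the cosets of the maximal ideal. For matrices without symmetry, Yan \cite{Yan23} excludes concentration on proper affine subspaces, and Lvov \cite{Lvo26a} treats i.i.d.\ entries which are supported neither on a translate of the maximal ideal nor on a translate of a proper subring. Gorokhovsky \cite{Gor26} considered $\varepsilon$-balanced matrices over $\Z_p$ for which $A_n-A_n^t$ is a prescribed matrix $C_n$. Their cokernels follow the Cohen--Lenstra distribution when the rank of $C_n$ modulo $p$ tends to infinity, and this condition is necessary. This is the closest precedent for the rank condition in our main theorem.

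\subsection{Hermitian matrices and their pairings}

Let $K$ be a quadratic extension of $\Q_p$ with conjugation $x\mapsto\bar x$, ring of integers $\OO$, uniformizer $\pi$ and residue field $\kappa$. We call $K$ \textit{wild} if $p=2$ and $K/\Q_2$ is ramified. We have $\OO=\Z_p[\theta]$, where $\theta$ is a primitive $(p^2-1)$-th root of unity if $K/\Q_p$ is unramified and $\theta=\pi$ otherwise. Define the \textit{imaginary part modulo $p$} by
$$\Ima(a+b\theta):=b \bmod p\in\F_p\qquad(a,b\in\Z_p),$$
and apply it to matrices entrywise. Write $X^*=\bar X^t$ and $\HH_n(\OO)=\{X\in\M_n(\OO):X^*=X\}$.

If $X\in\HH_n(\OO)$ is nonsingular, then $\delta_X(x,y)=y^*X^{-1}x$ is a perfect Hermitian pairing on $\cok(X)$ with values in $K/\OO$. By a \textit{paired module} $(\Gamma,\delta)$ we mean a finite $\OO$-module with a perfect Hermitian pairing $\delta:\Gamma\times\Gamma\to K/\OO$ such that $\delta(x,x)\in\Q_p/\Z_p$ for all $x$. Put
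$$
\mu(\Gamma,\delta):=\frac{c_K}{|\Aut_\OO(\Gamma,\delta)|},\qquad
c_K:=\begin{cases}\prod_{i\ge1}(1+(-p)^{-i})&(K/\Q_p\text{ is unramified}),\\ \prod_{i\ge1}(1-p^{1-2i})&(K/\Q_p\text{ is ramified}),\end{cases}
$$
and let $\mu(\Gamma)$ be the sum of $\mu(\Gamma,\delta)$ over the isomorphism classes of paired modules on $\Gamma$. As in \cite{Lee23}, a random $X\in\HH_n(\OO)$ is \textit{$\varepsilon$-balanced} if $X_{ij}=Y_{ij}+\theta Z_{ij}$, where the $n^2$ elements $Y_{ij}$ ($i\le j$) and $Z_{ij}$ ($i<j$) of $\Z_p$ are independent and $\varepsilon$-balanced. In response to a problem of Wood \cite[Open Problem 3.16]{Woo22}, Lee proved the following.

\begin{theorem}\label{thmLee}
(\cite[Theorems 2.3 and 1.6]{Lee23})
\begin{enumerate}
\item If $X_n\in\HH_n(\OO)$ is Haar random, then $\PP((\cok(X_n),\delta_{X_n})\cong(\Gamma,\delta))\to\mu(\Gamma,\delta)$ for every paired module $(\Gamma,\delta)$.
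\item If $X_n\in\HH_n(\OO)$ is $\varepsilon$-balanced for a constant $\varepsilon>0$, then $\PP(\cok(X_n)\cong\Gamma)\to\mu(\Gamma)$ for every finite $\OO$-module $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\delta(x,x)\in\Q_p/\Z_p$ is automatic unless $K$ is wild. It is not stated in \cite{Lee23}, but the proof there uses it when a pairing is lifted to a Hermitian matrix over $K$. It cannot be omitted: for wild $K$, the module $\OO/\pi\OO$ carries the pairing $x\bar y/\pi$, but it is never a cokernel because $\det X\in\Z_2$. Our proofs use only that $\mu$ is the limit law for Haar random matrices.
\end{remark}

The hypothesis of Theorem \ref{thmLee}(2) excludes sparse matrices; their threshold is mentioned, but not determined, in \cite{JLY26}. It also excludes entries as simple as a uniform element of $\{0,1,\theta\}$, whose two coordinates are dependent. Some hypothesis beyond balancedness modulo $\pi$ is needed, since symmetric matrices over $\Z_p$ are Hermitian and follow a different law.

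\subsection{Main results and the outline of the paper}

We replace the hypothesis of Theorem \ref{thmLee}(2) by a necessary and sufficient condition. We write \textit{whp} for ``with probability tending to $1$ as $n\to\infty$''.

\begin{theorem}\label{thmMain}
Let $X_n\in\HH_n(\OO)$ be random matrices whose entries on and above the diagonal are independent. Assume that
\begin{equation}\label{eqBal}
\PP((X_n)_{ij}\equiv a \bmod \pi)\le1-\alpha_n\quad(i<j,\ a\in\OO),\qquad n\alpha_n-\log n\to\infty.
\end{equation}
Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\PP(\cok(X_n)\cong\Gamma)\to\mu(\Gamma)$ for every finite $\OO$-module $\Gamma$.
\item $\PP((\cok(X_n),\delta_{X_n})\cong(\Gamma,\delta))\to\mu(\Gamma,\delta)$ for every paired module $(\Gamma,\delta)$.
\item Both of the following conditions hold.
\begin{itemize}
\item[(R)] For all sequences of deterministic diagonal matrices $D_n,D_n'\in\GL_n(\OO)$, the rank of $\Ima(D_nX_nD_n')$ tends to infinity in probability.
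\item[(W)] If $K$ is wild, then whp some diagonal entry of $X_n$ is odd.
\end{itemize}
\end{enumerate}
\end{theorem}

The diagonal entries need not be balanced, and they may be deterministic. For identically distributed entries we obtain a classification with no standing hypothesis.

\begin{corollary}\label{corIID}
Let $\xi\in\OO$ and $\xi_0\in\Z_p$ be random elements. Let $X_n\in\HH_n(\OO)$ have independent entries, distributed as $\xi$ above the diagonal and as $\xi_0$ on it. Then each of (a) and (b) is equivalent to the conjunction of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $\xi$ is not almost surely constant modulo $\pi$.
\item No affine line in the plane $\OO/p\OO\cong\F_p^2$ contains the supports of the reductions of all of $\xi$, $\bar\xi$ and $\xi_0$.
\item If $K$ is wild, then $\xi_0$ is odd with positive probability.
\end{enumerate}
\end{corollary}

In particular, $\xi$ itself may be supported on a line. For example, let $K=\Q_3(i)$ and $\xi_0=0$. Universality holds if $\xi$ is uniform in $\{0,1+i\}$, and it fails if $\xi$ is uniform in $\{0,1\}$ or in $\{0,i\}$.

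\begin{corollary}\label{corThr}
Let $0<\varepsilon_n\le\frac12$ and $f=[\kappa:\F_p]\in\{1,2\}$. If $fn\varepsilon_n-\log n\to\infty$, then (b) holds for every sequence of $\varepsilon_n$-balanced matrices $X_n\in\HH_n(\OO)$. Otherwise (a) fails for some such sequence.
\end{corollary}

The threshold in the unramified case is thus half of the one in Theorem \ref{thmJLY}. The counterexamples satisfy (R) and (W), so the range of $\alpha_n$ in (\ref{eqBal}) is optimal as well.

Our method also applies to general rings. Let $R$ be a nonzero finite ring, not necessarily commutative, with an involution $x\mapsto\bar x$ (so $\overline{xy}=\bar y\bar x$). Fix a sign $\eta=\pm1$ and a \textit{form parameter} $\Lambda$ in the sense of Bak \cite{Bak81}. This is an additive subgroup of $R$ such that
$$\Lambda_0:=\{x+\eta\bar x:x\in R\}\subseteq\Lambda\subseteq\{x\in R:\bar x=\eta x\},\qquad \bar r\Lambda r\subseteq\Lambda\quad(r\in R).$$
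Elements $a_j\in\Lambda$ \textit{generate} $\Lambda$ if $\Lambda_0$ and the elements $\bar ra_jr$ ($r\in R$) generate it as a group. This is automatic if $2\in R^\times$. Let $\HH_n(R,\Lambda)$ be the set of $X\in\M_n(R)$ with $X^*=\eta X$ and diagonal entries in $\Lambda$. Two such matrices $X,X'$, of any sizes, are \textit{stably equivalent} if $X\oplus U=g^*(X'\oplus U')g$ for some invertible $g$ and some invertible $U,U'\in\bigcup_m\HH_m(R,\Lambda)$. The stable class $[X]$ determines the module $\cok(X)=R^n/XR^n$.

\begin{definition}\label{defAdm}
A random matrix $X\in\M_n(R)$ has \textit{independent pairs} if its diagonal entries and the pairs $(X_{ij},X_{ji})$ ($i<j$) are independent. A sequence $(X_n)$ of such matrices is \textit{admissible} if there are numbers $\alpha_n$ and graphs $\NN_n$ on $[n]=\{1,\dots,n\}$, of maximum degree at most $\Delta_n=o(n)$, such that
$$\PP((X_n)_{ij}\in a+I)\le1-\alpha_n,\qquad\alpha_n(n-\Delta_n)-\log n\to\infty,$$
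for all non-adjacent $i\ne j$, all $a\in R$ and all proper one-sided ideals $I$. It is \textit{strongly admissible} if moreover $\PP((X_n)_{ij}\in a+H)\le1-\beta_n$ for the same $i,j,a$ and all proper additive subgroups $H$, where $n\beta_n\to\infty$.
\end{definition}

We write $\LL[X]$ for the law of $[X]$ and $\TV$ for the total variation distance.

\begin{theorem}\label{thmRing}
There are probability measures $\nu_n$ on the set of stable classes, depending only on $(R,\eta,\Lambda)$ and the parity of $n$, with the following property. If $X_n\in\HH_n(R,\Lambda)$ is strongly admissible and whp its diagonal entries generate $\Lambda$, then $\TV(\LL[X_n],\nu_n)\to0$. If $1\in\Lambda$, then $\nu_0=\nu_1$.
\end{theorem}

This covers the finite quotients of the rings of integers in quadratic extensions of arbitrary local and global fields. In particular it treats several primes at once, a case raised in \cite{She26a}. The choices $R=\Z/p^m\Z$ with $(\eta,\Lambda)=(1,R)$ or $(-1,0)$, and $R=(\Z/p^m\Z)^2$ with the involution exchanging the factors, give the three models of Theorem \ref{thmJLY} in the range $n\varepsilon_n-\log n\to\infty$. For a general ring we do not claim that the condition on $\beta_n$ is optimal, and none of our results gives a rate of convergence.

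Instead of computing moments, we add one row and one column at a time. This idea goes back to Maples \cite{Map13} and was developed in \cite{FJSS23, She26a, Lvo26b}; Shen \cite{She26a} also works with congruence up to invertible blocks. In Section \ref{Sec2} we study the resulting Markov chain for Haar random matrices. In Section \ref{Sec3} we show that the solutions of a random linear system are spread out. In Section \ref{Sec4} we compare one step of a general matrix with one step of the chain, using decoupling in the manner of Costello, Tao and Vu \cite{CTV06}, and we prove Theorem \ref{thmRing}. The main new ingredient is in Section \ref{Sec5}: if a solution is close to a rescaled vector over $\F_p$, then the matrix is within bounded rank of a rescaled matrix over $\F_p$. This gives the sufficiency of (c). Its necessity and the two corollaries are proved in Section \ref{Sec6}.

\section{Haar random Hermitian matrices}\label{Sec2}

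Fix $(R,\eta,\Lambda)$ and write $\HH_n=\HH_n(R,\Lambda)$. For $A\in\HH_n$ and $t\in R^n$ we have
\begin{equation}\label{eqDiag}
t^*At\equiv\sum_j\bar t_jA_{jj}t_j\pmod{\Lambda_0},
\end{equation}
so $\HH_n$ is closed under the congruences $A\mapsto g^*Ag$. For $b\in R^n$ and $d\in\Lambda$, put $A[b,d]:=\left(\begin{smallmatrix}A&b\\ \eta b^*&d\end{smallmatrix}\right)$. Taking $g=\left(\begin{smallmatrix}I&t\\0&1\end{smallmatrix}\right)$, we see that
\begin{equation}\label{eqShift}
A[b,d]\ \text{ is congruent to }\ A[b+At,\ d+t^*b+\eta b^*t+t^*At].
\end{equation}

\begin{lemma}\label{lemFin}
For every $L$, there are only finitely many stable classes $[A]$ with $|\cok(A)|\le L$.
\end{lemma}

\begin{proof}
Let $A\in\HH_n$ with $|\cok(A)|\le L$. It suffices to show that $A$ is stably equivalent to a smaller matrix when $n$ is large in terms of $L$ and $R$.

Put $N=2|R|$. By Ramsey's theorem there is $m=m(R)$ such that, among any vectors $v_1,\dots,v_m\in R^n$, there are $N$ for which $v_i^*Av_i=d$ and $v_i^*Av_j=a$ ($i<j$) are constant. Their sum $v$ satisfies $v^*Av=Nd+\binom N2(a+\eta\bar a)=0$.

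Choose the $v_i$ independently and uniformly. For each nonempty subsum $v$, the vector $Av$ is uniform in a subgroup of index at most $L$. So the probability that no coordinate of $Av$ equals $1$ is at most $L(1-|R|^{-1})^n$, which is less than $2^{-m}$ for large $n$. Hence there are $v$ and $j$ with $v^*Av=0$ and $(Av)_j=1$. Let $V$ be the matrix whose columns are $v$ and the standard basis vector $e_j$. Then $V^*AV=\left(\begin{smallmatrix}0&\eta\\1&A_{jj}\end{smallmatrix}\right)$ is invertible, so $R^n=VR^2\oplus\ker(V^*A)$ is an orthogonal decomposition. The second summand is free of rank $n-2$ by the Krull--Schmidt theorem.
\end{proof}

Let $\Pk([A],\cdot)$ be the law of the class of $A[b,d]$ for uniform $(b,d)\in R^n\times\Lambda$. This depends only on $[A]$: it is invariant under congruence, and (\ref{eqShift}) clears the coordinates of $b$ along an invertible summand of $A$ while keeping $d$ uniform. So $\Pk$ is a Markov kernel on a countable set. If $o$ is the class of the empty matrix and $U_n$ is uniform in $\HH_n$, then $\LL[U_n]=\Pk^n(o,\cdot)$.

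\begin{proposition}\label{propChain}
There are probability measures $\nu_n$, depending only on the parity of $n$, such that $\TV(\Pk^k([A],\cdot),\nu_{m+k})\to0$ as $k\to\infty$, for every $m$ and $A\in\HH_m$. We have $\nu_0(o)>0$. If $1\in\Lambda$, then $\nu_0=\nu_1$ and every class has positive measure.
\end{proposition}

\begin{proof}
The class of $A\in\HH_m$ can be reached from $o$ in $m$ steps. Conversely, $o$ can be reached from $[A]$ in $m$ steps, because $\left(\begin{smallmatrix}A&I\\ \eta I&0\end{smallmatrix}\right)$ is invertible. Thus the chain is irreducible with period $1$ or $2$. The period is $1$ if $1\in\Lambda$. If it is $2$, then the cyclic class of $[A]$ is given by the parity of $m$.

Let $y\in R^n$ and let $I$ be the left ideal generated by its coordinates. At most $|R|$ coordinates suffice to generate $I$, and the coordinates of $U_ny$ with the other indices are independent and uniform in $I$. Hence
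$$\EE|\cok(U_n)|=\EE|\ker(U_n)|\le\sum_I|I|^n\,|I|^{|R|-n}=O(1).$$
By Lemma \ref{lemFin} the laws $\Pk^n(o,\cdot)$ are tight, so the chain is positive recurrent. The proposition now follows from the convergence theorem for countable Markov chains.
\end{proof}

To return to $\OO$, put $R_m=\OO/p^m\OO$, $\eta=1$ and $\Lambda_m=\Z/p^m\Z$. Reduction maps $\HH_n(\OO)$ onto $\HH_n(R_m,\Lambda_m)$ and takes the Haar measure to the uniform measure.

\begin{lemma}\label{lemHaar}
\begin{enumerate}
\item Let $(\Gamma,\delta)$ be a paired module with $p^e\Gamma=0$, and let $m=2e+1$. Whether $(\cok(X),\delta_X)\cong(\Gamma,\delta)$ depends only on the stable class of $X$ modulo $p^m$.
\item $\mu$ is a probability measure. A $\mu$-random module surjects onto $(\OO/p\OO)^k$ with probability at most $4p^{-k^2}$, and onto $\kappa^k$ with probability at most $4p^{-k^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
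(1) Congruences and invertible summands lift to $\OO$ and do not change the paired cokernel. So it suffices to compare $X$ and $X'=X+p^mB$, where $B$ and $p^eX^{-1}$ are integral. Since $X'=X(I+p^mX^{-1}B)$, the two matrices have the same image. The pairings agree because $X^{-1}-X'^{-1}=p^mX^{-1}BX'^{-1}$ is integral.

(2) By \cite[Theorem 2.7]{Lee23}, the expected number of surjections from the cokernel of a Haar random matrix onto $G$ tends to $p^{mk^2}$ for $G=R_m^k$, and to a limit at most $|\kappa|^{k^2/2}$ for $G=\kappa^k$. One surjection gives $|\Aut_\OO(G)|$ of them, and this number is at least $\frac14p^{2mk^2}$ and $\frac14|\kappa|^{k^2}$, respectively. By Markov's inequality, the probabilities of a surjection are asymptotically at most $4p^{-mk^2}$ and $4p^{-k^2/2}$. In particular, the exponent and the number of generators of the cokernel are tight, so $\mu$ has total mass $1$.
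\end{proof}

Since $\mu$ has total mass $1$, statement (a) of Theorem \ref{thmMain} implies convergence in total variation.

\section{Random linear systems}\label{Sec3}

We often drop the subscript $n$, and we allow $n$ to run over a subsequence. Since the statements below hold for all sequences of matrices and auxiliary data with given $\alpha_n,\beta_n,\Delta_n$, they hold uniformly in these choices. We may therefore apply them after conditioning, as long as the conditioned matrix is admissible.

We use two elementary facts. First, let $\alpha\le\frac12$ and let $\xi\in R$ lie in each coset of a subgroup $I$ with probability at most $1-\alpha$. Then we can realize $\xi$ as
\begin{equation}\label{eqDec}
\xi=\xi^0+\gamma u,\qquad u\notin I,\qquad\gamma\sim\operatorname{Bernoulli}(\alpha)\text{ independent of }(\xi^0,u).
\end{equation}
Indeed, each extreme point of the set of possible laws on $R/I$ has two atoms, of masses $1-\alpha$ and $\alpha$. Write the law of $\xi+I$ as a mixture of these, and lift each coset according to the conditional law of $\xi$.

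Second, if a random $|R|$-th root of unity $\zeta$ takes no value with probability greater than $1-\beta$, then
\begin{equation}\label{eqChar}
|\EE\zeta|\le1-c_R\beta
\end{equation}
for a constant $c_R>0$. This holds because two independent copies of $\zeta$ differ with probability at least $\beta$.

For $\alpha\le\frac1{20}$, put $k_0=\lfloor\frac1{4\alpha}\rfloor$ and
$$\varphi(k):=h(1-2h),\qquad h=\alpha\min(k,k_0).$$
Note that $\varphi(1)\ge\frac\alpha2$ and that $\varphi(k)\ge\frac19$ for $k\ge k_0$. The case $k=1$ of the next lemma is a form of Odlyzko's lemma.

\begin{lemma}\label{lemHolder}
Let $g_{ij}$ ($1\le j\le k$) be vectors in a finite $\F_p$-vector space $Q$ such that, for each $j$, the vectors $(g_{ij})_i$ span a space of dimension at least $d$. Let $\gamma_{ij}$ be independent $\operatorname{Bernoulli}(\alpha)$ variables. Then $\sum_{i,j}\gamma_{ij}g_{ij}$ takes each value with probability at most $e^{-\varphi(k)d}$.
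\end{lemma}

\begin{proof}
By conditioning, we may assume that $k\le k_0$ and that each $(g_{ij})_i$ consists of exactly $d$ linearly independent vectors. Let $\chi$ be a uniform character of $Q$ and $\zeta$ a uniform $p$-th root of unity. By Fourier inversion and H\"older's inequality, the probability is at most
$$\EE\prod_{i,j}|1-\alpha+\alpha\chi(g_{ij})|\le\prod_j\Big(\EE\prod_i|1-\alpha+\alpha\chi(g_{ij})|^k\Big)^{1/k}=\big(\EE|1-\alpha+\alpha\zeta|^k\big)^d.$$
Put $\tau=k\alpha(1-\alpha)$. We have $|1-\alpha+\alpha\zeta|^2=1-2\alpha(1-\alpha)(1-\operatorname{Re}\zeta)$ and $\EE\operatorname{Re}\zeta=0$, so
\[\EE|1-\alpha+\alpha\zeta|^k\le e^{-\tau}\,\EE e^{\tau\operatorname{Re}\zeta}\le e^{-\tau}\cosh\tau\le e^{-\tau+\tau^2/2}\le e^{-\varphi(k)}.\qedhere\]
\end{proof}

\begin{corollary}\label{corRank}
Fix $r$. Suppose that a random matrix over $\F_p$ with independent pairs has $r$ columns (or $r$ rows) each containing at least $N$ entries which are $\alpha$-balanced, where $\alpha N\to\infty$. Then whp its rank is at least $r$.
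\end{corollary}

\begin{proof}
We may assume that $\alpha\le\frac1{20}$. Delete the $r$ rows with the same indices as these columns, which makes the columns independent. By (\ref{eqDec}) and Lemma \ref{lemHolder}, each column lies in the span of the previous ones with probability at most $e^{-\varphi(1)(N-2r)}$.
\end{proof}

In the rest of this section, $(X_n)$ is admissible but not necessarily Hermitian. We call an off-diagonal position \textit{free} if it is not an edge of $\NN_n$. Decreasing $\alpha$, we assume from now on that $\alpha n\le\frac32\log n$. For every $C\ge1$ there is $c>0$ such that
\begin{equation}\label{eqCount}
\sum_{1\le k\le cn}\binom nkC^ke^{-\varphi(k)(n-\Delta-Ck)}\to0.
\end{equation}
To see this, put $\omega=\alpha(n-\Delta)-\log n$. For $k\le k_0$, the $k$-th term is at most
$$\big(Ce^{C+1-\omega}\cdot k^{-1}e^{2k\alpha^2n}\big)^k.$$
The function $k^{-1}e^{2k\alpha^2n}$ is log-convex in $k$. It is $1+o(1)$ at $k=1$ and at most $4\alpha n^{3/4}=o(1)$ at $k=\frac1{4\alpha}$. So these terms contribute $O(e^{-\omega})$. If $c$ is small, the remaining terms contribute at most $e^{-n/18}\sum_{k\le cn}\binom nkC^k=o(1)$.

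We state the following results for left modules $M$ and equations $Xy=z$. By symmetry they also hold for right modules and equations $yX=z$. The character group $\widehat M$ is a right module, and for $\chi\in\widehat M^n$ the product $\chi X$ is the character $\chi\circ X$ of $M^n$.

\begin{lemma}\label{lemSparse}
For every finite module $M$ there is $c>0$ such that, for any $z\in M^n$, whp every nonzero solution of $Xy=z$ has more than $cn$ nonzero coordinates.
\end{lemma}

\begin{proof}
Take a composition series $(M_t)$ of $M$. If $t$ is minimal with $y\in M_t^n$, then $z\in M_t^n$, and the image of $y$ in $(M_t/M_{t-1})^n$ is a nonzero solution whose support lies in that of $y$. So we may assume that $M$ is simple, and hence a vector space over a prime field.

Fix $y$ with support $E$ of size $k$. The entries $X_{ij}$ with $i\notin E$ and $j\in E$ are independent. Apply (\ref{eqDec}) to the free ones, with $I$ the annihilator of $y_j$. Lemma \ref{lemHolder}, applied to the rows outside $E$, gives $\PP(Xy=z)\le e^{-\varphi(k)(n-\Delta-k)}$. We conclude by (\ref{eqCount}).
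\end{proof}

For the next two statements we assume:
\begin{equation}\tag{$*$}
R\text{ is commutative, or }(X_n)\text{ is strongly admissible.}
\end{equation}

\begin{lemma}\label{lemCodim}
Let $M$ be a simple module. There is a function $\rho(r)\to0$ ($r\to\infty$), depending only on $M$, with the following property. Fix $r\ge2$, and let $\Phi:M^n\to M^r$ be either a projection onto $r$ coordinates or, if $R$ is commutative, any $R$-linear surjection. Then for any $z$ and $z'$,
$$\PP(Xy=z\text{ and }\Phi y=z'\text{ for some }y\ne0)\le\rho(r)+o(1).$$
\end{lemma}

\begin{proof}
Let $\Ev_{s,a}$ be the event that there is such a solution with $y_s=a$. By Lemma \ref{lemSparse}, the probability in question is at most $c^{-1}\max_s\sum_{a\ne0}\PP(\Ev_{s,a})+o(1)$.

Fix $s$ and $a\ne0$. Let $A$ be $X$ with row and column $s$ deleted, and let $b$ be column $s$ without its diagonal entry. Let $\Phi'$ be the restriction of $\Phi$ to $\{y:y_s=0\}\cong M^{n-1}$. On $\Ev_{s,a}$, the vector $ba$ lies in a coset of $V=A(\ker\Phi')$ which is determined by $A$. The index of $V$ in $M^{n-1}$ is at least $|M|^{r-1}$. If a character $\chi$ is trivial on $V$, then $\chi A$ is one of the at most $|M|^r$ characters which are trivial on $\ker\Phi'$. By Lemma \ref{lemSparse} for $\widehat M$, whp every nontrivial such $\chi$ has more than $c'n$ nontrivial coordinates, for a constant $c'>0$. Condition on such an $A$.

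Suppose that $X$ is strongly admissible. If $\chi_j$ is nontrivial, then so is the character $x\mapsto\chi_j(xa)$ of $R$, because $Ra=M$. Fourier inversion and (\ref{eqChar}) bound the probability of each coset of $V$ by $|M|^{1-r}+(1-c_R\beta)^{c'n-\Delta}=|M|^{1-r}+o(1)$.

Suppose that $R$ is commutative. Then $M$ is a field, and $Q=M^{n-1}/V$ is a vector space over it of dimension at least $r-1$. By the choice of $A$, the images of the basis vectors $e_j$ still span $Q$ after any $c'n$ of them are discarded. So we can greedily choose $\lfloor c'n/2r\rfloor\ge k_0$ disjoint sets of $r-1$ free positions, each giving linearly independent vectors in $Q$. By (\ref{eqDec}) and Lemma \ref{lemHolder}, each coset of $V$ has probability at most $e^{-(r-1)/9}$.
\end{proof}

\begin{corollary}\label{corSpread}
For every finite module $M$ there is a function $\rho(r)\to0$, depending only on $M$, such that the following hold for any $z\in M^n$.
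\begin{enumerate}
\item The probability that $Xy=z$ has a nonzero solution vanishing on $r$ given coordinates is at most $\rho(r)+o(1)$.
\item If $F_n\subseteq[n]$, $|F_n|\to\infty$ and $f_n=o(|F_n|)$, then whp every nonzero solution of $Xy=z$ has more than $f_n$ nonzero coordinates in $F_n$.
\item For $M=R$, we have $\PP(|\cok(X)|>|R|^r)\le\rho(r)+o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma \ref{lemCodim} by passing to a composition factor, as before. A solution violating (2) vanishes on a uniformly random $r$-subset of $F_n$ with probability $1-o(1)$. So (2) fails with probability at most $\rho(r)+o(1)$ for every $r$. Finally, if $|\ker(X)|=|\cok(X)|>|R|^r$, then some nonzero vector in the kernel vanishes on the first $r$ coordinates. This gives (3).
\end{proof}

\section{Universality of the cokernel: finite rings}\label{Sec4}

In this section $X=X_n\in\HH_n(R,\Lambda)$ is admissible and $(*)$ holds. For an index $s=s_n$, let $A$ be $X$ with row and column $s$ deleted. After reordering the indices, $X=A[b,d]$, where $A$, $b$ and $d$ are independent. We call a random vector $z$ \textit{external} for $A$ if the pair formed by $z$ and the diagonal of $A$ is independent of the off-diagonal entries of $A$.

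\begin{definition}
The sequence $(X_n)$ is \textit{delocalized} if there are integers $m_n\le n/2$ and numbers $\beta_n'$, with $\alpha_nm_n\to\infty$ and $\beta_n'm_n\to\infty$, such that the following holds for every choice of $s$ and every external $z\in\widehat R^{n-1}$. Whp, every nontrivial character $\chi$ with $\chi A=z$ has at least $2m_n$ coordinates $j$ such that $|\EE\chi_j(b_j)|\le1-\beta_n'$. (The expectation is over $b_j$, with $\chi_j$ fixed.)
\end{definition}

\begin{lemma}\label{lemStep}
If $(X_n)$ is delocalized and whp the diagonal entries of $A$ generate $\Lambda$, then $\TV(\LL[X],\LL[A]\,\Pk)\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal T=\mathcal T_n$ be any set of stable classes. Given $A$, let $f(b,d)$ be the indicator that the class of $A[b,d]$ lies in $\mathcal T$. Expectations below are conditional on $A$. It suffices to show that $\EE f(b,d)-\Pk([A],\mathcal T)\to0$ in probability. Put $L=|\cok(A)|$, which is tight by Corollary \ref{corSpread}(3).

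Expand $f(b,d)=\sum_{\psi\in\widehat\Lambda}f_\psi(b)\psi(d)$, so that $|f_\psi|\le1$. The uniform average of $f_1$ is $\Pk([A],\mathcal T)$. Since $d$ is independent of $b$, we need to show that $\EE f_1(b)-\Pk([A],\mathcal T)$ and $\EE f_\psi(b)$ ($\psi\ne1$) tend to $0$ in probability. Fix $\psi$ and define a character $\ell$ of $R$ by $\ell(x)=\psi(x+\eta\bar x)$. By (\ref{eqShift}),
\begin{equation}\label{eqEquiv}
f_\psi(b+At)\,\ell(t^*b)\,\psi(t^*At)=f_\psi(b)\qquad(b,t\in R^{n-1}).
\end{equation}

\textit{Case 1: $\ell$ is trivial.} Then $z(t):=\psi(t^*At)^{-1}$ is a character. By (\ref{eqDiag}) it depends only on the diagonal of $A$, so it is external. By (\ref{eqEquiv}), the Fourier expansion of $f_\psi$ involves only characters $\chi$ with $\chi A=z$. There are at most $L$ of these, and their coefficients have modulus at most $1$. Whp each nontrivial one satisfies $|\EE\chi(b)|\le(1-\beta_n')^{2m_n}=o(1)$. If $\psi=1$, the trivial character contributes $\Pk([A],\mathcal T)$. If $\psi\ne1$ and the diagonal of $A$ generates $\Lambda$, then $z\ne1$ and the trivial character does not occur.

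\textit{Case 2: $\ell$ is nontrivial.} Let $J$ be a set of $m_n$ free positions of $b$ and let $I$ be its complement. Write $b=b_I+b_J$ accordingly, let $b_J'$ be an independent copy of $b_J$, and put $w=b_J-b_J'$. Split the values of $b_J$ according to their class in $\cok(A)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqCS}
|\EE f_\psi(b)|^2\le L\,\EE\Big(1_{w\in AR^{n-1}}\,f_\psi(b_I+b_J)\,\overline{f_\psi(b_I+b_J')}\Big).
\end{equation}
Fix $b_J,b_J'$ with $w=At$. By (\ref{eqEquiv}), the product in (\ref{eqCS}) equals $|f_\psi(b_I+b_J')|^2\,\ell(-t^*b_I)$ times a factor of modulus $1$ which does not depend on $b_I$. The function $|f_\psi|^2$ factors through $\cok(A)$. So it is a combination of $L$ characters $\chi_0$ with $\chi_0A=1$, with coefficients of modulus at most $1$. Since $t^*A=\eta w^*$, each character $\chi(x)=\chi_0(x)\ell(-t^*x)$ satisfies $\chi A=z_w$, where $z_w(x):=\ell(-\eta w^*x)$. This character $z_w$ is external.

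The character $z_w$ is trivial only if every $w_j$ lies in the proper left ideal $\{a\in R:\bar aR\subseteq\ker\ell\}$. This has probability at most $(1-\alpha)^{m_n}=o(1)$. Hence, whp over $(A,w)$, every $\chi$ as above is nontrivial and has at least $m_n$ coordinates $j\in I$ with $|\EE\chi_j(b_j)|\le1-\beta_n'$. Averaging over $b_I$, we find that the right-hand side of (\ref{eqCS}) is at most $L^2$ times a quantity which tends to $0$ in probability.
\end{proof}

\begin{proposition}\label{propUniv}
Suppose that every sequence obtained from $(X_n)$ by deleting a fixed number (possibly zero) of indices is delocalized, and that whp the diagonal entries of $X_n$ generate $\Lambda$. Then $\TV(\LL[X_n],\nu_n)\to0$.
\end{proposition}

\begin{proof}
Fix $k$. If the diagonal entries generate $\Lambda$, then at most $|R|$ of them do, and a uniformly random $k$-subset of $[n]$ misses these with probability $1-O(1/n)$. So there is a deterministic set of $k$ indices whose deletion leaves a matrix $B$ whose diagonal generates $\Lambda$ whp. Restoring these indices one at a time and applying Lemma \ref{lemStep}, we obtain $\TV(\LL[X_n],\LL[B]\,\Pk^k)\to0$.

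By Corollary \ref{corSpread}(3) and Lemma \ref{lemFin}, the class $[B]$ lies in a finite set depending only on $r$, except with probability $\rho(r)+o(1)$. Here $\rho$ does not depend on $k$. Letting $n\to\infty$ and then $k\to\infty$, Proposition \ref{propChain} gives $\limsup_n\TV(\LL[X_n],\nu_n)\le\rho(r)$. Finally let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRing}]
By Lemma \ref{lemSparse} for $\widehat R$ and (\ref{eqChar}), a strongly admissible sequence is delocalized with $m_n=\lfloor cn/4\rfloor$ and $\beta_n'=c_R\beta_n$. Strong admissibility is preserved when a fixed number of indices is deleted, so Proposition \ref{propUniv} applies.
\end{proof}

\section{Universality of the cokernel: sufficiency of the criterion}\label{Sec5}

Let $X_n\in\HH_n(\OO)$ have independent entries satisfying (\ref{eqBal}). Put $R=\OO/p\OO=\F_p\oplus\F_p\theta$, and let $X$ denote the reduction of $X_n$ modulo $p$, which is admissible. Note that $a\bar a\in\F_p^\times$ for $a\in R^\times$, and that $|R^\times/\F_p^\times|\le p+1$. Apply (\ref{eqDec}) independently for all $j<s$ to write
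$$X_{js}=X^0_{js}+\gamma_{js}u_{js},\qquad u_{js}\in R^\times,$$
and put $\gamma_{sj}=\gamma_{js}$ and $u_{sj}=\bar u_{js}$. As before we assume that $\alpha n\le\frac32\log n$. Set
$$\Delta:=\alpha^{-1}\sqrt{n\alpha-\log n}.$$
Then $\alpha\Delta\to\infty$, $\Delta/\log n\to\infty$, $\Delta=o(n)$, and $\alpha(n-C\Delta)-\log n\to\infty$ for every constant $C$. The first lemma describes $X$ when almost all of its randomness lies in $\F_p$ after a rescaling.

\begin{lemma}\label{lemNormal}
Let $G\subseteq[n]$ omit a bounded number of indices, and let $d_j,d_j'\in R^\times$ ($j\in G$) be deterministic. Suppose that
\begin{equation}\label{eqCol}
\sum_{j\in G\setminus\{s\}}\PP(d_ju_{js}d_s'\notin\F_p)\le\Delta\qquad\text{for all }s\in G.
\end{equation}
Put $v_{js}=\bar d_j'u_{js}d_s'$. For large $n$ there are deterministic $\lambda\in R^\times$ and $\eta=\pm1$ with $\bar\lambda=\eta\lambda$ such that the following hold.
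\begin{enumerate}
\item $\sum_{s\in G\setminus\{j\}}\PP(\lambda v_{js}\notin\F_p)=O(\Delta)$, uniformly for $j\in G$.
\item Write $(\lambda\bar d_j'X_{js}d_s')_{j,s\in G}=Y+\theta Z$ with $Y,Z$ over $\F_p$. Put $W_{js}=\gamma_{js}\lambda v_{js}$ if $j\ne s$ and $\lambda v_{js}\in\F_p$, and $W_{js}=0$ otherwise. Let $\FF$ be the $\sigma$-field generated by the diagonal of $X$, any given external vector, all $X^0_{js}$ and $u_{js}$, and those $\gamma_{js}$ which do not occur in $W$. Then $W^t=\eta W$, and $Z$ and $Y-W$ are $\FF$-measurable. Outside an $\FF$-event of probability $o(1)$, the sum of $W$ and any $\FF$-measurable matrix over $\F_p$ is admissible given $\FF$, with parameters $\alpha$ and $O(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda_j=d_j/\bar d_j'$, so that $d_ju_{js}d_s'=\lambda_jv_{js}$. We have $v_{sj}=\bar v_{js}$. Hence, if $\lambda_j\lambda_s\notin\F_p$, then at least one of $\lambda_jv_{js}$ and $\lambda_sv_{sj}$ lies outside $\F_p$. By (\ref{eqCol}), there are at most $2\Delta n$ ordered pairs $j\ne s$ with $\lambda_j\lambda_s\notin\F_p$.

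Let $\lambda$ represent the most frequent class of the $\lambda_j$ in $R^\times/\F_p^\times$. This class contains at least $|G|/(p+1)$ of them. Since $\Delta=o(n)$, it follows that $\lambda^2\in\F_p$, and then that $\lambda_j\in\F_p\lambda$ for all but $O(\Delta)$ indices $j$. Thus $\sum_j\PP(\lambda v_{js}\notin\F_p)=O(\Delta)$ for every $s$. The element $\eta=\bar\lambda/\lambda=\lambda\bar\lambda/\lambda^2$ lies in $\F_p$ and satisfies $\eta\bar\eta=1$, so $\eta=\pm1$. Therefore $\lambda v_{sj}=\eta\overline{\lambda v_{js}}$. This gives (1) and $W^t=\eta W$.

The measurability statements are clear. Let $\NN$ be the graph on $G$ whose edges are the pairs with $\lambda v_{js}\notin\F_p$. By (1), the Chernoff bound and $\Delta/\log n\to\infty$, whp its maximum degree is $O(\Delta)$. Given $\FF$, the off-diagonal entries of $W$ outside $\NN$ are nonzero multiples of $\operatorname{Bernoulli}(\alpha)$ variables, which are independent up to symmetry. This proves (2).
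\end{proof}

\begin{proposition}\label{propKey}
Assume (R). Let $w_1,\dots,w_n\in R^\times$ be deterministic, $m_n=o(n)$, and let $z\in R^n$ be external for $X$. Then whp every nonzero solution of $Xy=z$ has more than $m_n$ coordinates with $y_j\notin\F_pw_j$.
\end{proposition}

\begin{proof}
Suppose that, along a subsequence, a solution violating the conclusion exists with probability bounded below. Whenever one exists, choose one and call it $y$. By Lemma \ref{lemSparse}, outside an event of probability $o(1)$ it has more than $cn$ nonzero coordinates, and then at least $cn/2$ of its coordinates are units. By averaging, there are an index $s_0$ and a unit $a_0$ such that the event
$$\Ev:=\{y\text{ exists, has more than }cn\text{ nonzero coordinates, and }y_{s_0}=a_0\}$$
has probability at least a constant $q>0$. For $j\ne s_0$, choose $d_j\in R^\times$ with $\PP(d_ju_{js_0}a_0\in\F_p)\ge\frac1{p+1}$. For $s\ne s_0$ and $a\in R\setminus\{0\}$, put
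$$N_s(a):=\sum_{j\ne s,s_0}\PP(d_ju_{js}a\notin\F_p).$$

\textit{Step 1: if $N_s(a)>\Delta$, then $\PP(\Ev\text{ and }y_s=a)=o(1)$, uniformly in $s$ and $a$.}
Let $F$ be the set of $j\ne s,s_0$ such that $d_ju_{js_0}a_0\in\F_p$ and $d_ju_{js}a\notin\F_p$. These events are independent and $\EE|F|\ge\Delta/(p+1)$, so whp $|F|\ge\Delta/(2p+2)$. For $j\in F$, the elements $u_{js_0}a_0$ and $u_{js}a$ form an $\F_p$-basis of $R$.

Let $A$ be $X$ with the indices $s,s_0$ deleted. Let $b$, $b_0$ and $z'$ be column $s$, column $s_0$ and the vector $z$, with these two coordinates deleted. Fix $t$, let $T$ be an independent uniformly random set of $t$ of the remaining indices, and put
$$V_0=\{x\in R^{n-2}:x_j\in\F_pw_j\text{ for all }j\in T\},\qquad V=AV_0.$$
Given $y$, its restriction lies in $V_0$ with probability $1-o(1)$, because $m_n=o(n)$. Hence
$$\PP(\Ev\text{ and }y_s=a)\le\PP(ba+b_0a_0\in z'+V)+o(1).$$

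The index of $V$ is at least $p^t$. If a character $\chi$ is trivial on $V$, then $\chi A$ is one of the $p^t$ characters which are trivial on $V_0$. The sets $T$ and $F$ are independent of $A$, and $f_n:=\sqrt{\Delta/\alpha}$ is $o(\Delta)$. By Corollary \ref{corSpread}(2), whp every nontrivial such $\chi$ has more than $f_n$ nontrivial coordinates in $F$. At each of these, $\chi_j$ is nontrivial on $u_{js_0}a_0$ or on $u_{js}a$. Condition on everything except the variables $\gamma_{js}$ and $\gamma_{js_0}$. Fourier inversion and (\ref{eqChar}) give
$$\PP(ba+b_0a_0\in z'+V)\le p^{-t}+(1-c_R\alpha)^{f_n}+o(1).$$
Since $\alpha f_n\to\infty$ and $t$ is arbitrary, the claim follows.

\textit{Step 2: reduction to Lemma \ref{lemNormal}.}
Let $G$ be the set of $s\ne s_0$ for which there is $d_s'\ne0$ with $N_s(d_s')\le\Delta$. If $s\notin G\cup\{s_0\}$, then $\PP(\Ev\text{ and }y_s\ne0)=o(1)$ by Step 1. If there are $r$ such indices, Corollary \ref{corSpread}(1) gives $q\le\rho(r)+o(1)$. So $G$ omits a bounded number of indices.

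Let $s\in G$. A nonzero non-unit $a$ has $N_s(a)=n-2$, so $d_s'$ is a unit. If $a\notin\F_pd_s'$, then $N_s(a)+N_s(d_s')\ge n-2$, so $N_s(a)>\Delta$. By Step 1, $\PP(\Ev\text{ and }y_s\notin\F_pd_s')=o(1)$ uniformly. Write $y_s=d_s'(x_s+\theta x_s')$ with $x,x'\in\F_p^G$. By Markov's inequality there is $m_n'=o(n)$ such that, with probability at least $q/2$, the event $\Ev$ holds and $x'$ has at most $m_n'$ nonzero coordinates.

Condition (\ref{eqCol}) holds by construction. In the notation of Lemma \ref{lemNormal}, the rows of $Xy=z$ indexed by $G$ become
\begin{equation}\label{eqSys}
(Y+\theta Z)(x+\theta x')=\tilde z.
\end{equation}
Here $\tilde z$ is one of a bounded number of $\FF$-measurable vectors, one for each value of $(y_s)_{s\notin G}$. On $\Ev$ we also have $(x,x')\ne0$. We now condition on $\FF$, outside the exceptional event of Lemma \ref{lemNormal}, and fix $\tilde z$.

\textit{Step 3: whp (\ref{eqSys}) has no solution in which $x'$ has between $1$ and $m_n'$ nonzero coordinates.}
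By Corollary \ref{corSpread}(3), whp $\corank(Y-hZ)\le\Delta$ for all $h\in\F_p$. In that case, for every $E\subseteq G$ of size $k$, the principal submatrices $Y_1,Z_1$ indexed by $G\setminus E$ satisfy
\begin{equation}\label{eqCork}
\corank(Y_1-hZ_1)\le\Delta+k\qquad(h\in\F_p).
\end{equation}
Fix the support $E$ of $x'$ and the values $a_j=x_j+\theta x_j'$ for $j\in E$. Condition on a value of $Y_1$ satisfying (\ref{eqCork}), and put $V=(Y_1+\theta Z_1)\F_p^{G\setminus E}$. The rows of (\ref{eqSys}) outside $E$ say that
$$\sum_{j\in E}\ \sum_{i\in G\setminus E}W_{ij}\,a_je_i$$
takes a prescribed value in $Q=R^{G\setminus E}/V$.

For $j\in E$ and $v\in\F_p^{G\setminus E}$, the vector $(Y_1+\theta Z_1)v$ lies in $a_j\F_p^{G\setminus E}$ if and only if $(x_j'Y_1-x_jZ_1)v=0$. Since $x_j'\ne0$, (\ref{eqCork}) shows that $V\cap a_j\F_p^{G\setminus E}$ has dimension at most $\Delta+k$. Hence, for each $j\in E$, the vectors $a_je_i$ with $(i,j)$ a free position of $W$ span a subspace of $Q$ of dimension at least $n-O(\Delta)-2k$. By Lemma \ref{lemHolder}, the prescribed value has probability at most $e^{-\varphi(k)(n-O(\Delta)-2k)}$. There are at most $\binom nkp^{2k}$ choices of $E$ and $(a_j)$, so (\ref{eqCount}) proves the claim.

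\textit{Step 4: whp (\ref{eqSys}) has no solution with $x'=0$ and $x\ne0$.}
For such a solution, both $Yx$ and $Zx$ are prescribed. Fix $r$. The matrix $Z$ is obtained from a matrix $\Ima(DX_nD')$, with $D,D'$ deterministic, diagonal and invertible, by deleting a bounded number of indices. So (R) shows that $\rank Z\ge r$ outside an $\FF$-event of probability $o(1)$. Apply Lemma \ref{lemCodim} to $Y$ over $\F_p$, with $\Phi$ given by $r$ linearly independent rows of $Z$. The probability of a solution is at most $\rho(r)+o(1)$, and $r$ is arbitrary.

Steps 3 and 4 contradict Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}, (c) $\Rightarrow$ (b) $\Rightarrow$ (a)]
The second implication is immediate. Assume (c) and fix $m\ge1$. We first show that $X_n$ modulo $p^m$ is delocalized. Let $s$, $A$, $b$ be as in Section \ref{Sec4}, let $z$ be external, and let $w_j\in R^\times$ be a most likely value of $u_{js}$.

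Let $\chi$ be a nontrivial character of $R_m^{n-1}$ with $\chi A=z$. For some $e<m$, the character $\chi^{p^e}$ has order $p$. The form $\Ima(\bar yx)$ on $R$ is nondegenerate, because $\F_p$ contains no nonzero ideal of $R$. Hence $\chi^{p^e}(x)=\zeta_p^{\Ima(y^*x)}$ for a nonzero $y\in R^{n-1}$, where $\zeta_p$ is a fixed primitive $p$-th root of unity. The vector $Ay$ is determined by $z$ and $e$.

The matrices $A$ also satisfy (\ref{eqBal}) and (R). Put $m_n=\lfloor n/\sqrt{\log n}\rfloor$. By Proposition \ref{propKey}, whp every such $y$ has at least $2m_n$ coordinates with $y_j\notin\F_pw_j$, that is, with $\Ima(\bar y_jw_j)\ne0$. Since $\PP(u_{js}=w_j)\ge p^{-2}$, at these coordinates $\chi_j(b_j)^{p^e}$ takes no value with probability greater than $1-\alpha p^{-2}$. The same is then true of $\chi_j(b_j)$. By (\ref{eqChar}), the sequence is delocalized with $\beta_n'$ a constant multiple of $\alpha_n$. The same argument applies after deleting a fixed number of indices.

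The image of the trace $\OO\to\Z_p$ is $2\Z_2$ if $K$ is wild and $\Z_p$ otherwise. So (W) implies that whp the diagonal entries generate $\Lambda_m$. By Propositions \ref{propUniv} and \ref{propChain}, the stable class of $X_n$ modulo $p^m$ has the same limit law as for Haar random matrices. Now (b) follows from Lemma \ref{lemHaar}(1) and Theorem \ref{thmLee}(1).
\end{proof}

\section{Universality of the cokernel: necessity of the criterion}\label{Sec6}

We keep the notation of Section \ref{Sec5}. If (R) fails, then with positive probability $X$ is close in rank to a rescaled symmetric or skew-symmetric matrix over $\F_p$. We show that this makes large cokernels more likely than $\mu$ allows.

\begin{proof}[Proof of Theorem \ref{thmMain}, (a) $\Rightarrow$ (c)]
Assume (a), and suppose that (R) fails. Then there are $r$, $q>0$ and deterministic units $d_j,d_j'\in R^\times$ such that, along a subsequence, the matrix $(\Ima(d_jX_{js}d_s'))_{j,s}$ has rank at most $r$ with probability at least $q$.

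Call a row or a column \textit{heavy} if the sum of $\PP(d_ju_{js}d_s'\notin\F_p)$ over its off-diagonal positions exceeds $\Delta$. Given all $X^0_{js}$ and $u_{js}$, whp a given heavy row or column of this matrix has at least $\Delta/2$ entries which are $\alpha$-balanced. By Corollary \ref{corRank}, for large $n$ there are at most $r$ heavy rows and at most $r$ heavy columns. Remove their indices from $[n]$ to obtain a set $G$, and apply Lemma \ref{lemNormal}.

Let $j\in G$. Row $j$ is not heavy, so by Lemma \ref{lemNormal}(1) there is $s$ such that, with positive probability, both $d_ju_{js}d_s'$ and $\lambda\bar d_j'u_{js}d_s'$ lie in $\F_p$. Hence $\lambda\bar d_j'\in\F_p^\times d_j$. It follows that the $\FF$-event $\{\rank Z\le r\}$ has probability at least $q$. Condition on $\FF$ inside this event, and outside the exceptional event of Lemma \ref{lemNormal}.

We have $(Y+\theta Z)^*=\eta(Y+\theta Z)$, which gives $Y^t-\eta Y=-(\theta+\bar\theta)Z^t$. Let $\Pi$ be a projection of $\F_p^G$ onto $\ker Z$, and put
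$$Y':=\Pi^t(Y-W)\Pi+W.$$
Then $Y'^t=\eta Y'$ and $\rank(Y-Y')\le2r$. Moreover $Y'$ is admissible over $\F_p$, and hence strongly admissible. Apply Theorem \ref{thmRing} over $\F_p$, with the form parameter generated by the diagonal of $Y'$. It shows that the corank of $Y'$ has asymptotically the same law as that of a uniform matrix of the same type and size.

Fix $k$, and choose $k'\in\{k,k+1\}$ with $|G|-k'$ even. By Proposition \ref{propChain}, the upper left corner of size $|G|-k'$ of the uniform matrix is invertible with probability $\nu_0(o)+o(1)$. In that case its Schur complement is uniform, so it vanishes with probability at least $p^{-k'(k'+1)/2}$. Therefore
$$\PP(\corank Y'\ge k\mid\FF)\ge c_0\,p^{-(k+2)^2/2}-o(1)$$
for a constant $c_0>0$ depending only on $p$.

Suppose that $\corank Y'\ge k+7r$. The row vectors $v\in\F_p^G$ with $vY=vZ=0$ form a space of dimension at least $k+4r$. For such $v$, the row vector $(v_j\bar d_j')_j$, extended by zero, annihilates the columns of $X$ indexed by $G$. The remaining columns impose at most $4r$ linear conditions over $\F_p$. So there are $k$ linearly independent vectors $v$ for which all columns are annihilated, and they define a surjection $\cok(X_n)\to(\OO/p\OO)^k$. By (a) and Lemma \ref{lemHaar}(2),
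$$q\,c_0\,p^{-(k+7r+2)^2/2}\le4p^{-k^2}$$
for every $k$. This is false for large $k$, so (R) holds.

Now let $K$ be wild. Then $X_n$ modulo $\pi$ is a symmetric matrix over $\F_2$. Let $\sigma$ be the limit law of the corank of a uniform symmetric matrix over $\F_2$. By Proposition \ref{propChain} it gives positive mass to both parities, and by (a) it is also the limit law of the corank of $X_n$ modulo $\pi$. Let $q_n$ be the probability that all diagonal entries of $X_n$ are even. On this event the reduction is alternating, so its corank is congruent to $n$ modulo $2$. Given any other diagonal, Theorem \ref{thmRing} shows that the law of the corank is within $o(1)$ of $\sigma$. Writing $\sigma_n$ for the $\sigma$-measure of the integers not congruent to $n$ modulo $2$, we get $\sigma_n=(1-q_n)\sigma_n+o(1)$. Thus $q_n\to0$, which is (W).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corIID}]
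Suppose that (i) fails, so $\xi\equiv a\pmod\pi$ almost surely. Subtract $\bar a$ from every entry of $X_n$ modulo $\pi$. This changes the rank by at most $1$ and gives an upper triangular matrix. If $\xi_0\not\equiv\bar a$ almost surely, this matrix is invertible, so the corank of $X_n$ modulo $\pi$ is at most $1$. Otherwise $a\equiv\bar a$, the matrix is diagonal, and the corank tends to infinity in probability. In both cases (a) fails, since $\mu$ is a probability measure with $\mu((\OO/p\OO)^2)>0$.

Assume (i). Then (\ref{eqBal}) holds and (W) is equivalent to (iii). It remains to show that (R) is equivalent to (ii). If the three supports lie on a line $a+\F_pu$, then $u$ is a unit by (i). The matrix $\Ima(u^{-1}X)$ then has rank at most $1$, so (R) fails.

Conversely, assume (ii) and let $D,D'$ be given. On some set of at least $n/p^4$ indices, the diagonal entries of each of $D$ and $D'$ are constant modulo $p$. So it suffices to show that $\rank\Ima(uX)\to\infty$ in probability for each $u\in R^\times$. If $\Ima(u\xi)$ or $\Ima(u\bar\xi)$ is not constant, this follows from Corollary \ref{corRank}. Otherwise subtract $\Ima(u\bar\xi)$ from every entry. We obtain an upper triangular matrix with a constant value $a$ above the diagonal. If $a\ne0$, its odd rows and even columns contain an invertible triangular matrix of size $\lfloor n/2\rfloor$. If $a=0$, it is diagonal with i.i.d.\ entries, which are not almost surely zero by (ii). In both cases the rank tends to infinity in probability.
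\end{proof}

\begin{proof}[Proof of Corollary \ref{corThr}]
Suppose that $fn\varepsilon_n-\log n\to\infty$. Decreasing $\varepsilon_n$, we may assume that $\varepsilon_n=O(\frac{\log n}n)$. Then (\ref{eqBal}) holds with $\alpha_n=1-(1-\varepsilon_n)^f$, since $n\alpha_n=fn\varepsilon_n+o(1)$. Each off-diagonal entry of $\Ima(DX_nD')$ is a nonzero linear form in two independent $\varepsilon_n$-balanced variables, so it is $\varepsilon_n$-balanced. Corollary \ref{corRank} gives (R). Condition (W) holds because $(1-\varepsilon_n)^n\to0$. So Theorem \ref{thmMain} gives (b).

Otherwise there is a constant $C$ such that $\varepsilon_n\le\varepsilon_n':=\frac{\log n+C}{fn}$ along a subsequence. For these $n$, let all $n^2$ coordinates of $X_n$ be independent $\operatorname{Bernoulli}(\varepsilon_n')$ variables. For fixed $k$, any $k$ given rows vanish modulo $\pi$ with probability $(1-\varepsilon_n')^{fkn+O(1)}\sim(e^{-C}/n)^k$. By the method of moments, the number of such rows converges to a Poisson variable with mean $e^{-C}$. If (a) held, Lemma \ref{lemHaar}(2) would give $e^{-e^{-C}}e^{-Ck}/k!\le4p^{-k^2/2}$ for every $k$. This is false for large $k$.
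\end{proof}

\end{document}
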